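# Integer Quantum Hall Effect at Finite Size and Finite Field: Optimal Corrections to Quantization and Breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the accuracy of the integer quantum Hall effect for filled Landau levels in an arbitrary potential bounded by $\varepsilon\hbar\omega_c$. The finite size and finite field corrections are governed by one function, $\Phi(D)=\min_{k\ge1}[k\ln(1/\varepsilon)+D^2/4k]$, where $k$ is an integer and lengths are measured in magnetic lengths. On a torus of side $L$, the largest deviation of the Hall conductance from its quantized value is $e^{-(1+o(1))\Phi(L)}$ as $\varepsilon\to0$, uniformly in $L$. The upper bound persists with weak screened interactions in finitely many Landau levels, and a related bound holds in a Hall bar. In an electric field $E$, the largest rate of leakage out of the filled levels is $e^{-(1+o(1))\Phi(E_*/E)}$, with $E_*\propto B^{3/2}$. This gives a critical field whose leading form is independent of the Landau level.

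## §1. Introduction

The subject of this paper is the accuracy of the integer quantum Hall effect (QHE) in a sample of finite size and at a finite Hall field.

Ishikawa, Maeda and Tadaki [1] studied both questions. From a topological invariant of the propagator they argued that $\sigma_{xy}$ has no finite size correction, not even the exponentially small one expected by Niu and Thouless [2]. They also estimated the breakdown field by equating the field-induced width of a Landau level with the level spacing. Their result is $E_*/\sqrt{2\pi}$ for every level, where $E_*=\hbar\omega_c/e\ell_B\propto B^{3/2}$ and $\ell_B$ is the magnetic length.

Later rigorous work has given upper bounds. Under a gap assumption, the finite size correction was bounded by a negative power of the size $L$ in the continuum [3], and on lattices by a stretched exponential [4] and then by $e^{-cL}$ [5]. Corrections in the electric field vanish to all orders [6], and adiabatic theory gives exponential accuracy for analytic families [7]. As far as we know, neither exponent has been determined for Landau levels with disorder.

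We determine both exponents by matching upper and lower bounds. Let $\nu$ levels be filled, let $|V|\le\varepsilon\hbar\omega_c$, and put

$$\Lambda=\ln\frac1\varepsilon,\qquad \Phi(D)=\min_{k=1,2,\dots}\Big(k\Lambda+\frac{D^2}{4k}\Big).\tag{1.1}$$

This function equals $\Lambda+D^2/4$ for $D^2\le8\Lambda$ and is asymptotic to $D\sqrt\Lambda$ for $D^2\gg\Lambda$. We show that the largest finite size correction has the exponent $\Phi(L/\ell_B)$. Thus the exact quantization proposed in [1] holds after an average over translations of $V$, but can fail in an individual sample. We also show that the largest leakage rate in a field has the exponent $\Phi(E_*/E)$.

The form of (1.1) comes from the idea of scattering-assisted tunnelling, due to Shklovskii and Efros and developed by Li and Thouless [8]. An electron crosses a distance $D$ in $k$ steps, each of amplitude $\varepsilon e^{-(D/k)^2/4}$. That argument concerned the tails of localized states. Here we prove that it gives the exponents of the conductance correction and of the leakage rate, with all Landau levels and all orders in $V$ included.

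Section 2 collects one-particle estimates. The finite size correction is found in Section 3, interactions are added in Section 4, and the Hall bar is treated in Section 5. Section 6 deals with the finite field and breakdown, and Section 7 is a summary. The rest of this section fixes the representation.

We set $\hbar=\omega_c=\ell_B=e=1$. The kinetic momenta obey $[\pi_x,\pi_y]=-i$. The relative coordinates are $\xi=\pi_y$ and $\eta=-\pi_x$, and they commute with the center coordinates $X=x-\xi$, $Y=y-\eta$. The Landau level index is

$$n=a^\dagger a,\qquad a=(\eta+i\xi)/\sqrt2 .$$

On a torus of area $2\pi N_\phi$ the Hilbert space is $\ell^2\otimes\mathbb C^{N_\phi}$, and $\xi,\eta$ act on the first factor. A twist of the boundary condition is a constant vector potential $\alpha$:

$$H(\alpha)=\tfrac12(\pi+\alpha)^2-\tfrac12+V .$$

It is equivalent to a translation of the potential. With $T_\alpha=e^{i(\alpha_1\xi+\alpha_2\eta)}$,

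$$T_\alpha H(\alpha)T_\alpha^{-1}=h(\alpha):=n+V_\alpha,\qquad V_\alpha(x,y)=V(x-\alpha_2,\,y+\alpha_1).\tag{1.2}$$

We write $\partial_i=\partial/\partial\alpha_i$, and $\xi_{\mathbf e}=e_1\xi+e_2\eta$ for a unit vector $\mathbf e$.

Throughout, $\nu\ge1$ is fixed, $\varepsilon\le\varepsilon_0(\nu)$, and the lengths $L$ and $D$ exceed a constant $D_0(\nu)$. The potential is real and smooth with $|V|\le\varepsilon$, and no bound depends on its derivatives. Constants $C,c>0$ are independent of $\varepsilon,V,L,D$ and may change from line to line. The same convention applies to the constant in

$$\theta=C\,\frac{\ln\Lambda}{\Lambda},$$

which is the relative error of all our exponents. Since $\Phi(D)\ge\max(\Lambda,D\sqrt\Lambda)$, fixed powers of $\Lambda$, $D$ and $\Phi$ are absorbed in $e^{\theta\Phi}$. The minimizing $k$ in (1.1) obeys $k(k-1)\le D^2/4\Lambda\le k(k+1)$. Hence

$$k\Lambda\le\Phi\le3k\Lambda,\qquad (D/k)^2\le8\Lambda,\qquad (D/k)^2\ge2\Lambda\ \text{ if }k\ge2 .\tag{1.3}$$

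## §2. One-particle propagators with an imaginary twist

Operators in this section act on $\ell^2$, and $R(\zeta)=(n-\zeta)^{-1}$.

### (2-a) Weighted bounds

Put $A^\kappa=e^{-\kappa\xi}Ae^{\kappa\xi}$, as in the Combes–Thomas method [9]. Identities containing $A^\kappa$ follow by continuation from imaginary $\kappa$. Since $n$ generates rotations, all estimates also hold with $\xi$ replaced by $\xi_{\mathbf e}$. Let $Q_l$ project on $n\ge l$, let $\|\cdot\|_p$ be the Schatten norm, and put

$$M=M(\kappa)=C(1+\kappa)^Ce^{\kappa^2}.$$

To obtain the correct exponent we must show that only one factor $M$ arises between successive scatterings.

Mehler's kernel for $e^{-\tau n}$ is proportional to $\exp[-c_\tau(\xi+\xi')^2/4-(\xi-\xi')^2/4c_\tau]$, where $c_\tau=\tanh(\tau/2)$. Completing squares gives

$$(e^{-\tau n})^\kappa=e^{\kappa^2c_\tau}\,e^{-i\kappa c_\tau\eta}e^{-\tau n}e^{-i\kappa c_\tau\eta},\qquad \|e^{-\tau n}e^{\kappa\xi}\|=e^{\frac12\kappa^2\coth\tau}.\tag{2.1}$$

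The second formula, with $e^{2\tau}=2+2\kappa^2$, implies

$$\|e^{\kappa\xi}|m\rangle\|^2\le e^{\kappa^2+1}(2+2\kappa^2)^m .\tag{2.2}$$

For fixed $l$, a monomial $a_d$ of degree $d\le2$ in $a,a^\dagger$, and $p=1,2,\infty$, we have

$$\|(e^{-\tau n}Q_la_d)^\kappa\|_p\le Me^{-l\tau}(1+\tau^{-d/2-1/p}),\tag{2.3}$$

$$\|e^{-\tau n}Q_le^{\kappa\xi}\|\le M^{1/2}e^{-l\tau+\kappa^2/2\tau}.\tag{2.4}$$

If $e^\tau\ge4+4\kappa^2$, these follow by summing (2.2) over the levels $m\ge l$. Otherwise $e^{l\tau}$ is bounded by a power of $1+\kappa$. For (2.3) we then subtract the first $l$ levels by (2.2), and use (2.1) with $\|e^{-\tau n}a_d\|_p\le C(1+\tau^{-d/2-1/p})$. The translations in (2.1) change $a$ only by $O(\kappa)$. For (2.4) we drop $Q_l$ and use $\coth\tau\le1+1/\tau$.

We call a product of $r\le4$ factors $R(\zeta)$ and $d\le\min(2,r-1)$ factors $\xi$ or $\eta$ a *block* $\mathcal B$. For bounded $\zeta$ at distance at least $1/8$ from the integers,

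$$\|\mathcal B^\kappa\|_2\le M,\qquad\text{and}\qquad \|\mathcal B^\kappa\|_1\le M\ \text{ if }r\ge d+2 .\tag{2.5}$$

To prove this, use $aR(\zeta)=R(\zeta-1)a$ and its adjoint to write $\mathcal B$ as a sum of terms $\prod_iR(\zeta_i)\,a_{d'}$ with $d'\le d$. Take $l>1+\max\operatorname{Re}\zeta_i$. The levels below $l$ are covered by (2.2). The remainder is $\int_0^\infty\mu(\tau)e^{-\tau n}Q_la_{d'}\,d\tau$, with $|\mu(\tau)|\le\tau^{r-1}e^{(l-1)\tau}$. By (2.3) the integral is bounded by $M$ when $r>d/2+1/p$.

### (2-b) The number of scatterings

All upper bounds will be reduced to the inequality

$$\sum_{k\ge1}\ \min_{1\le\kappa\le D}\,(C\Lambda\varepsilon M)^ke^{-\kappa D}\le e^{-(1-\theta)\Phi(D)}\qquad(D\ge1).\tag{2.6}$$

Put $\kappa_0=D/2k$ and choose $\kappa=\max(1,\kappa_0)$. The logarithm of the $k$-th term is at most $-k(\Lambda+\kappa_0^2)+Ck\ln\Lambda+Ck\ln(2+\kappa_0)$. The last two terms, together with $k\ln2$, are less than $\theta k(\Lambda+\kappa_0^2)$. So the $k$-th term is at most $2^{-k}e^{-(1-\theta)\Phi}$, which proves (2.6).

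For the lower bounds, let $k$ be the minimizer in (1.1). Suppose $f(\lambda)$ is analytic and bounded by $C^k$ for $|\lambda|\le\varepsilon^{1/2}$, and let $f_k$ be its $k$-th Taylor coefficient. Then

$$|f_k|\ge C^{-k}e^{-D^2/4k}\quad\Longrightarrow\quad\max_{-\varepsilon/2\le\lambda\le\varepsilon/2}|f(\lambda)|\ge e^{-(1+\theta)\Phi(D)} .\tag{2.7}$$

Indeed, on this interval the Taylor polynomial of degree $8k$ differs from $f$ by at most $C^k\varepsilon^{4k}$. By Bernstein's inequality, a polynomial of degree $d$ bounded by $1$ on $[-1,1]$ has coefficients at most $3^d$. So the maximum of the Taylor polynomial is at least $3^{-8k}|f_k|(\varepsilon/2)^k\ge C^{-k}e^{-\Phi}$. By (1.3) this is much larger than $C^k\varepsilon^{4k}$.

### (2-c) Large momentum transfer

Between two scatterings with momentum transfer $2\kappa$ the propagator is almost of rank one. Put $s=2\kappa^2$ and

$$K(\zeta)=e^{-\kappa^2}e^{i\kappa\eta}R(\zeta)^\kappa e^{i\kappa\eta}=e^{i\sqrt s\,a}R(\zeta)e^{i\sqrt s\,a^\dagger}.\tag{2.8}$$

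In Appendix A we prove that, for large $s$ and bounded $\zeta$,

$$K(\zeta)=s^\zeta\,\Gamma(-\zeta)\,\hat K(\zeta),\qquad \big\|\hat K(\zeta)-|0\rangle\langle0|\big\|_2\le Cs^{-1/2},\tag{2.9}$$

where $\hat K$ is entire in $\zeta$.

## §3. Finite size correction of $\sigma_{xy}$

Consider a square torus of side $L$. Let $P(\alpha)$ project on the lowest $\nu N_\phi$ states of $H(\alpha)$, and put $G=(H(\alpha)-\zeta)^{-1}$ and $v=\pi+\alpha$. In units of $e^2/h$ the Kubo conductance is [2]

$$\sigma(\alpha)=\frac{2\pi i}{L^2}\operatorname{Tr}P[\partial_1P,\partial_2P]=\frac1{L^2}\oint\operatorname{Tr}(Gv_1Gv_2G)\,d\zeta .\tag{3.1}$$

The contour crosses the real axis at $-1/2$ and $\nu-1/2$, and the two forms agree by taking residues. We prove that, for every $\alpha$,

$$\boxed{\ e^{-(1+\theta)\Phi(L)}\le\sup_{|V|\le\varepsilon}|\sigma(\alpha)-\nu|\le e^{-(1-\theta)\Phi(L)}\ }\tag{3.2}$$

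### (i) Upper bound

Expand $\sigma=\nu+\sum_{k\ge1}\sigma_k$ in powers of $V$. By gauge invariance each $\sigma_k$ has period $2\pi/L$ in $\alpha_1$ and $\alpha_2$. The mean of $\sigma$ over a period is a Chern number, which stays equal to $\nu$ as $V$ is turned on. Therefore each $\sigma_k$ has mean zero. By (1.2), this exactly quantized mean is also the average over translations of $V$.

The term $\sigma_k$ is a sum of $O(k^2)$ contour integrals of $L^{-2}\operatorname{Tr}(V\tilde{\mathcal B}_1\cdots V\tilde{\mathcal B}_k)$, where $\tilde{\mathcal B}_i=T_\alpha^{-1}\mathcal B_iT_\alpha$ and each $\mathcal B_i$ is a block. For $k=1$ the block has $r=4$ and $d=2$. The factor $\mathbb C^{N_\phi}$ contributes $N_\phi=L^2/2\pi$ to Hölder's inequality. Hence (2.5) gives

$$|\sigma_k(\alpha)|\le(C\varepsilon M)^k\qquad\text{for }|\operatorname{Im}\alpha|\le\kappa .\tag{3.3}$$

Shifting the integration contour, we see that the Fourier coefficient of $\sigma_k$ with index $m\in\mathbb Z^2$ is at most $(C\varepsilon M)^ke^{-\kappa L|m|}$. For real $\alpha$ and $\kappa\ge1$, the sum over $m\ne0$ gives $|\sigma_k|\le(C\varepsilon M)^ke^{-\kappa L}$. The upper bound follows from (2.6).

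### (ii) Lower bound

Let $V$ depend on $y$ only. Diagonalizing $e^{2\pi iY/L}$ reduces $h(\alpha)$ to $N_\phi$ oscillators $n+V(Y_j+\eta)$, with $Y_j=Y_0+2\pi j/L$. Let $\mathcal E(Y)$ be the sum of the lowest $\nu$ eigenvalues of $n+V(Y+\eta)$.

Since $\pi_x=-\eta$ and $\pi_y=i[h,\eta]$, one oscillator contributes

$$2\sum_{m<\nu\le m'}\frac{|\eta_{mm'}|^2}{E_{m'}-E_m}$$

to $N_\phi\sigma$, where $E_m$ are its eigenvalues. The oscillator is equivalent to $[\xi^2+(\eta-Y)^2-1]/2+V(\eta)$. Second order perturbation theory in $Y$ then shows that this contribution equals $\nu-\mathcal E''(Y)$. Thus

$$\sigma-\nu=-\frac1{N_\phi}\sum_j\mathcal E''(Y_j).\tag{3.4}$$

The correction is the difference between a Riemann sum and its integral. In Eqs. (4.3)–(4.4) of [1] this difference vanishes because the integrand there is the constant one of the free system.

Let $k$ be the minimizer for $D=L$, and choose

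$$V=\lambda\cos(qy+\beta)+\lambda\cos(q'y+\beta'),\qquad q=\frac{2\pi}L\Big\lfloor\frac{N_\phi}k\Big\rfloor,\qquad q'=L-(k-1)q .$$

Both wave numbers belong to $(2\pi/L)\mathbb Z$, and $0\le q'-q<2\pi k/L$. The function $\mathcal E$ depends on $Y$ only through $qY+\beta$ and $q'Y+\beta'$. Its Fourier component of order $(k-1,1)$ in $(\beta,\beta')$ therefore has the form $f(\lambda)e^{iLY}$. Since $e^{iLY_j}$ is independent of $j$, Eq. (3.4) gives

$$\max_{\beta,\beta'}|\sigma-\nu|\ge L^2|f(\lambda)| .$$

The function $f$ is analytic and bounded for $|\lambda|\le1/8$. By (2.7) it is enough to bound $f_k$ from below.

For $k=1$ we have $2f_1=\sum_{m<\nu}\langle m|e^{iL\eta}|m\rangle$. This is $e^{-L^2/4}$ times a nonzero polynomial in $L^2$, so $|f_1|\ge ce^{-L^2/4}$ for $L\ge D_0$.

For $k\ge2$, the order $k$ term of $\mathcal E$ is $\frac{(-1)^k}{2\pi ik}\oint\operatorname{Tr}(VR)^kd\zeta$ [10]. Put $\kappa=q/2$. Using $(e^{iq\eta})^\kappa=e^{-\kappa q}e^{iq\eta}$ and (2.8), we find

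$$\begin{aligned}2^k|f_k|&=\Big|\oint\frac{d\zeta}{2\pi i}\operatorname{Tr}\big[e^{iq'\eta}R\,(e^{iq\eta}R)^{k-1}\big]\Big|\\&=e^{k\kappa^2-\kappa L}\Big|\oint\frac{d\zeta}{2\pi i}\operatorname{Tr}\big[e^{i(q'-q)\eta}K^k\big]\Big| .\end{aligned}\tag{3.5}$$

The prefactor is at least $e^{-L^2/4k}$. By (1.3), $s\to\infty$ and $q'-q\to0$ as $\varepsilon\to0$, uniformly in $L$. Appendix B shows that the last integral then has modulus at least $C^{-k}$. This completes the proof of (3.2).

## §4. Systems with interactions

We now retain the lowest $\nu'>\nu$ Landau levels, with $\nu'$ fixed, and let $\Pi$ be their projection. The electrons interact through a pair potential $W(\mathbf x-\mathbf x')$. Since $W$ commutes with a common translation of all particles, (1.2) gives the Fock space Hamiltonian

$$\mathbf H(\alpha)=d\Gamma\big(n-\nu+\tfrac12+\Pi V_\alpha\Pi\big)+\mathbf W .$$

Here $d\Gamma$ denotes second quantization, and the projected interaction $\mathbf W$ is independent of $\alpha$. If $\Omega(\alpha)$ is the ground state, $\sigma$ is $2\pi/L^2$ times the Berry curvature of $T_\alpha^{-1}\Omega(\alpha)$, with $T_\alpha$ acting on every particle [2].

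We show that there is $w_0>0$, independent of $\varepsilon$ and $L$, such that

$$\int|W|\le w_0\quad\Longrightarrow\quad|\sigma(\alpha)-\nu|\le e^{-(1-\theta)\Phi(L)} .\tag{4.1}$$

The constants in this section may depend on $\nu'$. The interaction need not be small compared with the disorder.

We use Theorems 2 and 3 of De Roeck and Salmhofer [11] in the following form. Consider free fermions on $\mathcal N$ sites. Suppose their thermal propagator is summable over sites and integrable over imaginary time with weight $e^{|\tau|/4}$, uniformly in the temperature. Measure a polynomial in the fields by the largest absolute sum of its coefficients with one argument fixed. Add a quadratic and quartic perturbation, possibly non-Hermitian, whose norm is below a constant independent of $\mathcal N$. Then the ground state is unique and has a gap of at least $1/4$. Moreover, truncated correlations of quadratic operators are analytic in the perturbation, and

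$$|\langle A(\tau);A'\rangle|\le C\mathcal N\,\|A\|\,\|A'\|\,e^{-\tau/4}.\tag{4.2}$$

To put our system on a lattice, let $\|\cdot\|_*$ be the larger of the operator norms on $L^1$ and $L^\infty$. The kernels of $|m\rangle\langle m'|$ are periodized Gaussians times polynomials and phases, so their norms $\|\cdot\|_*$ are bounded uniformly in $L$.

Take a square grid $\{\mathbf x_c\}$ with mesh $b$ of small fixed order, and define $S_0\psi=(b\,\psi(\mathbf x_c))_c$ on $\operatorname{Ran}\Pi$. The kernel of $S_0^\dagger S_0$ is a Riemann sum for that of $\Pi^2=\Pi$, so $\|S_0^\dagger S_0-\Pi\|_*\le Cb$. The power series for the inverse square root therefore converges in this norm. Thus $S=S_0(S_0^\dagger S_0)^{-1/2}$ is an isometry whose kernel is uniformly summable in either argument.

We transfer $\mathbf H$ to the grid by $S$, and give energy $1$ to the unused modes, which decouple. The free propagator then satisfies the hypothesis above, with $\mathcal N\le CL^2$. The perturbation has norm at most $C\|\Pi V_\alpha\Pi\|_*+C\int|W|$. By continuity, the ground state contains $\nu N_\phi$ electrons.

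The action of $e^{\kappa\xi}$ on Hermite functions gives $e^{\kappa\xi}\Pi=e^{\kappa^2/2}e^{i\kappa\eta}A_\kappa$. Here $A_\kappa$ is a $\nu'\times\nu'$ matrix in the level index, polynomial in $\kappa$. The operator $e^{i\kappa\eta}$ is a translation times a phase, so it preserves $L^1$ and $L^\infty$ norms. Together with Cauchy's estimate on a disc of radius $1/(1+\kappa)$, this gives

$$\|\Pi V_\alpha\Pi\|_*+\|\partial_i\,\Pi V_\alpha\Pi\|_*\le\varepsilon M\qquad(|\operatorname{Im}\alpha|\le\kappa).\tag{4.3}$$

Since $iT\partial_1T^{-1}=\xi-\alpha_2/2$ and $iT\partial_2T^{-1}=\eta+\alpha_1/2$, we have

$$\sigma-\nu=\frac{2\pi}{L^2}\Big[\partial_1\langle d\Gamma(\eta)\rangle-\partial_2\langle d\Gamma(\xi)\rangle+i\int_0^\infty\!\tau\big(\langle\partial_1\mathbf H(\tau);\partial_2\mathbf H\rangle-(1\leftrightarrow2)\big)d\tau\Big],\tag{4.4}$$

where $\partial_i\langle A\rangle=-\int_0^\infty(\langle A(\tau);\partial_i\mathbf H\rangle+\langle\partial_i\mathbf H(\tau);A\rangle)\,d\tau$.

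Replace $V$ by $\lambda V$. By (4.2) and (4.3), the expression (4.4) is analytic and bounded by $C$ for $|\lambda|\le c/\varepsilon M$ and $|\operatorname{Im}\alpha|\le\kappa$. It vanishes at $\lambda=0$. Cauchy's estimate in $\lambda$ gives (3.3) again. Periodicity and the Chern number argument are unchanged, and (4.1) follows as in Section 3(i).

## §5. Hall bar geometry

We return to noninteracting electrons, and confine them by the barriers used in [1]:

$$H=n+V+V_L+V_R,\qquad V_L=V_0\mathbf 1_{x<0},\qquad V_R=V_0\mathbf 1_{x>L}.$$

The height $V_0\ge\nu+1$ is fixed, and constants may depend on it. The potential $V$ has an arbitrary period $L_y\ge1$ along the bar.

Put $H_L=H-V_R$, and let $\rho_0$ be its spectral projection on $[\mu_1,\mu_2]\subset[\nu-\frac34,\nu-\frac14]$. It describes the electrons added to the left edge by the Hall voltage $\mu_2-\mu_1$. Let them evolve with the full $H$, and let $I(t)$ be the total current they carry. Then

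$$\Big|\,|I(t)|-\frac{\nu}{2\pi}(\mu_2-\mu_1)\Big|\le|t|\,\varepsilon^{-1}e^{-(1-\theta)\Phi(L)},\tag{5.1}$$

uniformly in $L_y$.

Bloch decomposition gives cylinders with twist $\alpha_2$, and

$$I(t)=\int_0^{2\pi/L_y}\frac{d\alpha_2}{2\pi}\operatorname{Tr}v_2\rho(t).$$

At $t=0$ the usual edge argument applies [12]. The current equals $(\mu_2-\mu_1)/2\pi$ times the spectral flow of $H_L$ through the gap. This integer does not change as $V$ is turned off. For $V=0$, exactly $\nu$ bands cross the gap, so (5.1) holds at $t=0$. Comparison with those bands also shows that $\rho_0$ has rank at most $CL_y$ on each cylinder.

Conservation of energy gives $\|v_2e^{-itH}\rho_0\|\le C$. Since $[H,\rho_0]=[V_R,\rho_0]$, it follows that $|dI/dt|\le C\|V_R\rho_0\|$.

An eigenvector of $H_L$ with eigenvalue $\zeta$ in the gap satisfies $\psi=-G(\zeta)V_L\psi$, where $G(\zeta)=(n+V-\zeta)^{-1}$. Summation by parts over the eigenvalues, followed by Cauchy's estimate, bounds $\|V_R\rho_0\|$ by $C\sup\|V_RG(\zeta)V_L\|$. The supremum is over $\zeta$ within $1/8$ of $[\mu_1,\mu_2]$.

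The weight $e^{\kappa x}$ commutes with $V$, and $e^{\kappa x}Re^{-\kappa x}=R^{-\kappa}$. Hence (2.5) gives

$$\|V_RR(VR)^{k-1}V_L\|\le C\varepsilon^{-1}(\varepsilon M)^ke^{-\kappa L}.$$

Summing with (2.6) proves (5.1).

## §6. Finite field and breakdown of the QHE

We apply a field $E>0$ along $x$ on a rectangular torus of any size, by using the twist $\alpha+(Et,E)$. The relevant length is now

$$D=1/E,$$

which is $E_*/E$ in ordinary units. Over this distance the electrostatic energy changes by one level spacing. Inter-level tunnelling across it is the mechanism considered by Eaves and Sheard [13].

Transforming with $T_{\alpha+Et\mathbf e_1}$ takes us to the drifting frame. Up to a phase,

$$i\partial_t\psi=h(\alpha+Et\mathbf e_1)\psi ,$$

and the velocity operator is $\pi+E\mathbf e_2$. Write $\Phi=\Phi(D)$ and $\Delta=e^{-(1-\theta)\Phi}$.

We construct projections $P_E(\alpha)$ within $C\Lambda\varepsilon$ of the projection on the lowest $\nu$ levels. Let $\rho(t)$ evolve from $P_E(\alpha)$, and let $\bar{\mathbf j}(t)$ be its current density averaged over the twist. For every $V$ we prove

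$$\boxed{\ \|\rho(t)-P_E(\alpha+Et\mathbf e_1)\|\le|t|\Delta,\qquad\Big|\bar{\mathbf j}(t)-\frac{\nu E}{2\pi}\mathbf e_2\Big|\le(1+|t|)^2\Delta\ }\tag{6.1}$$

The first bound is optimal. For every $E\le1/D_0$ there are a torus, a twist and a potential with $|V|\le\varepsilon$ such that

$$\boxed{\ \|\rho(t)-P_E(\alpha+Et\mathbf e_1)\|\ge t\,e^{-(1+\theta)\Phi}\ }\tag{6.2}$$

at all positive multiples $t$ of $t_0=2\pi k$ up to $e^{(1-\theta)\Phi}$. Here $k$ is the minimizer in (1.1).

### (6-1) Dressed Landau levels

We use almost invariant subspaces, as in [7], but construct them so that nothing is lost in the exponent. Put $\mathcal D=-iE\partial_1$, and let $P_l$ project on level $l$. For each $l\le\nu$, Appendix C gives $\Psi_l(\alpha)=P_l+Z$, with $Z=(1-P_l)ZP_l$, such that

$$(h-l+\mathcal D)\Psi_l=\Psi_lF_l+r_l,\qquad F_l=P_lV_\alpha\Psi_l,\qquad\|r_l\|\le\Delta,\tag{6.3}$$

$$\|Z\|+\|\pi Z\|\le C\Lambda\varepsilon,\qquad\|(\partial_{\mathbf e}-i\xi_{\mathbf e})\Psi_l\|\le C .\tag{6.4}$$

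The construction commutes with translations of $V$. It is a power series in $V$ which converges for complex $V$ with $\sup|V|\le c/\Lambda$, and there $\|Z\|\le C\Lambda\sup|V|$.

Let $\Psi=\sum_{l<\nu}\Psi_l$ and $P=P_E=\Psi(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$. The operator $\mathcal R=[h,P]+\mathcal DP$ is anti-Hermitian and off-diagonal with respect to $P$. Equation (6.3) gives $\mathcal R\Psi=(1-P)\sum_{l<\nu}r_l$, so $\|\mathcal R\|\le\Delta$. If $U(t)$ is the evolution, then

$$\frac d{dt}\,U^\dagger P(\alpha+Et\mathbf e_1)U=iU^\dagger\mathcal RU .$$

This proves the first bound in (6.1).

### (6-2) Hall current

The term $E\mathbf e_2$ in the velocity gives exactly $\nu E\mathbf e_2/2\pi$. It remains to bound the mean of $\operatorname{Tr}\rho\pi$. The argument is of the type used in [6].

Put $\nabla_{\mathbf e}=\partial_{\mathbf e}-i[\xi_{\mathbf e},\cdot\,]$. Then $\nabla_{\mathbf e}h=\mathbf e\cdot\pi$, and $\|\nabla_{\mathbf e}P\|\le C$ by (6.4). Since $\nabla_{\mathbf e}P$ is off-diagonal,

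$$\operatorname{Tr}P\,\mathbf e\cdot\pi=\partial_{\mathbf e}\operatorname{Tr}Ph-\operatorname{Tr}\big([P,h][\nabla_{\mathbf e}P,P]\big).$$

Substituting $[P,h]=-iE\partial_1P-\mathcal R$, we obtain

$$\operatorname{Tr}P\,\mathbf e\cdot\pi=\partial_{\mathbf e}\operatorname{Tr}Ph+E\,\partial_1\operatorname{Tr}P\xi_{\mathbf e}+iE\operatorname{Tr}P[\partial_1P,\partial_{\mathbf e}P]+O(N_\phi\Delta).\tag{6.5}$$

Average over a period cell of $V_\alpha$. The first two terms are derivatives of periodic functions. The third also has mean zero, because $\Psi$ is a periodic frame for $P$.

Finally, $\rho-P=\rho(\rho-P)+(\rho-P)P$ gives

$$|\operatorname{Tr}(\rho-P)\pi|\le CN_\phi\|\rho-P\|\,(\|\pi\rho\|+\|\pi P\|).$$

We have $\|\pi P\|\le C$ by (6.4). In the original frame $d\langle H\rangle/dt=E\langle v_1\rangle\le E\sqrt{2\langle H\rangle+2}$, so $\|\pi\rho(t)\|\le C(1+|t|)$. This proves the second bound in (6.1).

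### (6-3) A potential which attains the bound

Put $q=D/k$ and $p=2\pi/q$, and take

$$V=\lambda\cos(qy+\beta)+\gamma\cos px$$

on the torus with sides $q$ and $2\pi/q$. It carries one flux quantum. By magnetic Bloch decomposition, the same system occurs as a direct summand on every larger torus tiled by this cell. For a suitable twist,

$$h(t)=n+\lambda\cos(q\eta+t/k+\beta)+\gamma\cos p\xi ,$$

which has period $t_0=2\pi k$. The first potential term drives a transition of order $k$ from level $\nu-1$ to level $\nu$. The second is used to keep that transition resonant.

Each $F_l$ is now a scalar. Let $d(\lambda,\gamma)$ be the real part of the time average of $F_\nu-F_{\nu-1}$, continued analytically from real parameters. It is independent of $\beta$, and

$$d=c_p\gamma+O\big(\Lambda(|\lambda|+|\gamma|)^2\big),\qquad c_p=-p^2/2+O(p^4).$$

By (1.3) and $D\ge D_0$, $p$ is small and $|c_p|\ge c/\Lambda$. Apply Rouché's theorem on the circle $|\gamma|=\varepsilon^{1/2}$. For $|\lambda|\le\varepsilon^{1/2}$ it gives a unique zero $\gamma(\lambda)=O(\Lambda^2\lambda^2)$, which is analytic and is real for real $\lambda$. We fix $\gamma=\gamma(\lambda)$. Then $|V|\le\varepsilon$ for $-\varepsilon/2\le\lambda\le\varepsilon/2$.

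For such $\lambda$, let $U=U(t_0)$ and define, at $t=0$,

$$\psi=\Psi_{\nu-1}|\nu-1\rangle,\qquad\varphi=(1-P)\Psi_\nu|\nu\rangle,\qquad g=\langle\varphi,U\psi\rangle .$$

By (6.3) and Duhamel's formula,

$$U\Psi_l|l\rangle=\exp\Big(-i\int_0^{t_0}F_l\,dt\Big)\Psi_l|l\rangle+O(\Delta).$$

A factor $t_0e^{C\varepsilon t_0}$ has been absorbed in $\Delta$. By unitarity the multipliers have modulus $1+O(\Delta)$. Since $d=0$, those for $l=\nu-1$ and $l=\nu$ have the same argument. Also $[U,P]=O(\Delta)$. Hence there is a phase $\mu$ with

$$U\psi=\mu\psi+O(\Delta),\qquad U\varphi=\mu\varphi+O(\Delta).$$

Using $\langle\varphi,\psi\rangle=0$, we find for every positive integer $N$

$$\langle\varphi,U^N\psi\rangle=\sum_{i=0}^{N-1}\mu^{N-1-i}\langle U^{-i}\varphi,(U-\mu)\psi\rangle=N\mu^{N-1}g+O(N^2\Delta^2).\tag{6.6}$$

The left side is at most $2\|\rho(Nt_0)-P\|$ in modulus. So (6.2) follows once $|g|\ge e^{-(1+\theta)\Phi}$ for some real $\lambda$ and $\beta$.

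Let $f(\lambda)$ be the coefficient of $e^{-ik\beta}$ in $g$. It continues analytically to $|\lambda|\le\varepsilon^{1/2}$, where it is bounded by $Ce^{2\varepsilon^{1/2}t_0}\le C^k$. The function $g$ is a power series in $\lambda_\pm=\lambda e^{\pm i\beta}/2$ and $\gamma$. Since $\gamma=O(\lambda^2)$ is independent of $\beta$, only the monomial $\lambda_-^k$ contributes to $f_k$.

To compute it, keep only the perturbation $\lambda_-ue^{-it/k}$, with $u=e^{-iq\eta}$. Through order $k-1$ there are periodic solutions

$$\sum_{j<k}\lambda_-^jw_je^{-i(m+j/k)t},\qquad w_0=|m\rangle,\qquad w_j=-R(m+j/k)\,uw_{j-1}.$$

Thus $U=1+\lambda_-^kU_k+\cdots$. At order $k$ the resonant component grows linearly in time, giving $\langle m+1|U_k|m\rangle=-it_0\langle m+1|uw_{k-1}\rangle$. Since $\langle\varphi,\psi\rangle$ vanishes identically, $2^kf_k=\langle\nu|U_k|\nu-1\rangle$.

Parity changes the sign of $q$ without changing this modulus. Using (2.8) with $\kappa=q/2$, we obtain

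$$2^k|f_k|=t_0\,e^{-D^2/4k}\,\big|\langle\nu|e^{i\sqrt s\,a^\dagger}K(\zeta_{k-1})\cdots K(\zeta_1)e^{i\sqrt s\,a}|\nu-1\rangle\big|,\tag{6.7}$$

where $\zeta_j=\nu-1+j/k$.

Here $s=q^2/2$ is large, and $|s^{\zeta_j}\Gamma(-\zeta_j)|\ge c$. The end vectors have the form

$$e^{i\sqrt s\,a}|m\rangle=\frac{(i\sqrt s)^m}{\sqrt{m!}}\big(|0\rangle+O(s^{-1/2})\big).$$

Consider the cone of vectors whose component along $|0\rangle$ is at least as large as the orthogonal part. By (2.9), each $\hat K$ preserves this cone and reduces the component along $|0\rangle$ by at most a factor $2$. Therefore $|f_k|\ge C^{-k}e^{-D^2/4k}$. Equation (2.7) now gives the required $\lambda$ and $\beta$, and (6.2) is proved.

### (6-4) Critical field

Equations (6.1) and (6.2) identify $\omega_c^{-1}e^{(1+O(\theta))\Phi}$ as the shortest time scale on which the filled levels are degraded. On that scale the leakage in (6.2) reaches $e^{-\theta\Phi}$. When $D^2/\Lambda$ is bounded, this is an inverse power of $\Lambda$. It is then far larger than the dressing $C\Lambda\varepsilon$, so the transition is also seen in the bare Landau levels.

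For an observation time $t$, put $\Sigma=\ln\omega_ct>\Lambda$, and define the critical field by $\Phi(E_*/E_c)=\Sigma$. Solving (1.1) gives

$$E_c=\frac{E_*}{2\sqrt{\max_{k\ge1}k(\Sigma-k\Lambda)}}\ \simeq\ \begin{cases}E_*\big/\big(2\sqrt{\Sigma-\Lambda}\big),&\Sigma\le3\Lambda,\\[2pt] E_*\sqrt\Lambda/\Sigma,&\Sigma\gg\Lambda .\end{cases}\tag{6.8}$$

The proved bounds determine this relation up to a relative error $\theta$ in $\Sigma$.

Thus $E_c$ is proportional to $B^{3/2}$ up to logarithms. The level index enters only through $\theta$, and so drops out in the weak disorder limit. These are the two features emphasized in [1] and observed by Kawaji et al. [14]. The constant $1/\sqrt{2\pi}$ of [1] is replaced by a factor that depends on the disorder and decreases with the observation time. We make no numerical comparison, since (6.8) is asymptotic and omits heating.

## §7. Summary

We have found the optimal exponents of the finite size correction and of the field-induced leakage for filled Landau levels with weak bounded disorder. They are given by the same function $\Phi$, evaluated at the sample size and at the length $E_*/E$. Its successive branches correspond to tunnelling with one, two or more scatterings. Weak screened interactions preserve the finite size upper bound, and the same function controls the edge current of a Hall bar.

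The lower bounds are attained by particular periodic potentials without interactions, so they describe the worst sample rather than a typical random one. Sections 4 and 5 give upper bounds only. We have not proved complete depletion of a level. Unscreened Coulomb forces, interactions at finite field, and a Fermi energy among localized states are not treated.

## Appendix A

We prove (2.9). Let $K_w$ be the operator (2.8) with $R$ replaced by $w^n$. Normal ordering gives

$$K_w=e^{-sw}e^{i\sqrt s\,wa^\dagger}w^ne^{i\sqrt s\,wa}.$$

The operator $e^{ixa^\dagger}w^ne^{ixa}$ is analytic in Hilbert–Schmidt norm near $x=w=0$, and equals $|0\rangle\langle0|$ at that point. Hence $\delta K_w=K_w-e^{-sw}|0\rangle\langle0|$ is $O(s^{-1/2})$ on $|w|=2/s$. Its $m$-th Taylor coefficient is therefore at most $Cs^{-1/2}(s/2)^m$.

For $0<w<1$, Eq. (2.1) gives

$$K_w=e^{-sw/(1+w)}e^{ib\eta}w^ne^{ib\eta},\qquad b=\frac{2\kappa w}{1+w}.$$

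It follows that

$$\|\delta K_w\|_2\le C\sqrt s\;w\,e^{-sw/4}(1-w)^{-1/2}.$$

Now compare the two identities

$$R(\zeta)=\frac{s^{\zeta-n}}{n-\zeta}+\int_{1/s}^1w^{n-\zeta-1}dw,$$

$$s^\zeta\Gamma(-\zeta)=\sum_{m\ge0}\frac{(-s)^m}{m!}\frac{s^{\zeta-m}}{m-\zeta}+\int_{1/s}^\infty w^{-\zeta-1}e^{-sw}dw .$$

The two bounds on $\delta K_w$ show that

$$\big\|K(\zeta)-s^\zeta\Gamma(-\zeta)|0\rangle\langle0|\big\|_2\le Cs^{\operatorname{Re}\zeta-1/2}$$

for bounded $\zeta$ away from the integers. Division by $s^\zeta\Gamma(-\zeta)$ removes the poles of $K$. The maximum principle then extends (2.9) to all bounded $\zeta$.

## Appendix B

We estimate the last integral in (3.5). In this appendix $o(1)$ refers to $\varepsilon\to0$ and is uniform in $k\ge2$.

By (2.9), $\hat K$ has a simple eigenvalue $b(\zeta)=1+o(1)$, whose spectral projection is close to $|0\rangle\langle0|$. Both are analytic in $\zeta$. The rest of $\hat K$ has Hilbert–Schmidt norm $O(s^{-1/2})$. Hence

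$$\operatorname{Tr}\big[e^{i(q'-q)\eta}\hat K^k\big]=\omega(\zeta)\,b(\zeta)^k+O\big((Cs^{-1/2})^k\big),$$

where $\omega=1+o(1)$ is analytic.

Shrink the contour to circles of radius $1/\ln s$ about $m=0,\dots,\nu-1$. On the $m$-th circle, $|s^\zeta\Gamma(-\zeta)|\le Cs^m\ln s$. The remainder above and the circles with $m<\nu-1$ therefore contribute at most $(Cs^{\nu-3/2}\ln s)^k$.

On the last circle put $\zeta=\nu-1+x/\ln s$. Then

$$s^\zeta\Gamma(-\zeta)\,b=A\,\frac{g(x)}x,\qquad A=\frac{(-1)^\nu s^{\nu-1}\ln s}{(\nu-1)!},$$

where $g$ is analytic and $g(x)=e^x+o(1)$ on $|x|\le2$. The main term is $A^kI_k/\ln s$, with

$$I_k=\oint\frac{dx}{2\pi i}\;\omega\,\Big(\frac{g(x)}x\Big)^k .$$

We claim that $|I_k|\ge1/2$ for all $k\ge2$ when $\varepsilon$ is small. The function $g(x)/x$ has a critical point $x_*=1+o(1)$. On the circle $x=x_*e^{i\vartheta}$, write

$$g(x)/x=\big(g(x_*)/x_*\big)\,e^{\phi(\vartheta)}.$$

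Then $\phi(0)=\phi'(0)=0$, and $\phi$ tends to $e^{i\vartheta}-1-i\vartheta$ in $C^3[-\pi,\pi]$. In particular $\operatorname{Re}\phi\le-\vartheta^2/10$. Laplace's method gives, uniformly,

$$|I_k|=|g(x_*)/x_*|^k\,(2\pi k)^{-1/2}\big(1+o(1)+O(k^{-1/2})\big).$$

Since $|g(x_*)/x_*|\ge2$, the claim holds for $k$ above an absolute constant. For each of the finitely many other $k$, $I_k$ tends to $k^{k-1}/(k-1)!\ge1$. This proves the claim.

The ratio of all other contributions to the main term is at most $(Cs^{-1/2})^k\ln s=o(1)$. The integral in (3.5) therefore has modulus at least $|A|^k/(4\ln s)\ge C^{-k}$.

## Appendix C

We prove (6.3) and (6.4). Fix $l$ and drop it from $\Psi$, $F$ and $r$. The $P_l$ component of (6.3) is the definition of $F$. The other component reads

$$r=(n-l+\mathcal D)Z-(1-P_l)A,\qquad A=ZF-V_\alpha\Psi .$$

The operator $n-l+\mathcal D$ has resonances, so we invert it only approximately.

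**Approximate inverse.** Put $\delta=1/\Lambda$, and let $Q_\pm$ project on $\pm(n-l)>0$. Define

$$b=|n-l|-1+\delta,\qquad v_\pm=1-\delta\pm\mathcal D ,$$

so that $n-l+\mathcal D=\pm(b+v_\pm)$ on $\operatorname{Ran}Q_\pm$. Take a smooth function $\chi$ equal to $0$ for $x\le-2$ and to $1$ for $x\ge-1$. Put $f(x)=e^{-x}\chi(x)$ and $f_1(x)=xe^{-x}\chi'(x)$, and define

$$\mathcal SA=\sum_\pm\pm\int_0^\infty d\tau\;e^{-\tau b}Q_\pm f(\tau v_\pm)A .$$

Since $f$ is a Schwartz function, $f(\tau v_\pm)$ is a convolution in $\alpha_1$ whose total variation is independent of $\tau$. It tends to the identity as $\tau\to0$. Integration by parts shows that $Z=\mathcal SA$ implies

$$r=\sum_\pm\int_0^\infty\frac{d\tau}\tau\;e^{-\tau b}Q_\pm f_1(\tau v_\pm)A .\tag{C.1}$$

**Norms.** For $\kappa\ge1$ let

$$|A|_\kappa=\sup\|e^{-iz\xi_{\mathbf e}}A(\alpha+z\mathbf e)\| .$$

The supremum is over real $\alpha$, unit vectors $\mathbf e$, and $|\operatorname{Im}z|\le\kappa$, and the function of $z$ is required to continue analytically to this strip. The norm is translation invariant. By (1.2), $|V_\alpha A|_\kappa\le\varepsilon|A|_\kappa$. For $F$ we use the same supremum without the factor $e^{-iz\xi_{\mathbf e}}$, and denote it by $\|F\|_\kappa$.

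Two propagators with no potential between them must cost only one factor $M$. We therefore use a second norm, $[Z]$. It is the infimum of

$$\sum_\pm\int_0^\infty e^{-\delta\tau}|Z_\pm(\tau)|_\kappa\,d\tau$$

over all representations $Z=\sum_\pm\int_0^\infty e^{-\tau b}Q_\pm Z_\pm(\tau)\,d\tau$. Equations (2.2) and (2.3) and the semigroup property give

$$|Z|_\kappa\le M[Z],\qquad[\mathcal SA]\le C\Lambda|A|_\kappa,\qquad[\mathcal S(ZF)]\le C\Lambda[Z]\,\|F\|_\kappa .\tag{C.2}$$

**Solution.** We solve $Z=\mathcal SA$ order by order in $V$, with superscripts denoting the order. Put $\Psi^{(0)}=P_l$ and $\Psi^{(k)}=Z^{(k)}=\mathcal SA^{(k)}$, where

$$A^{(k)}=-V_\alpha\Psi^{(k-1)}+\sum_{i=1}^{k-1}Z^{(i)}F^{(k-i)},\qquad F^{(k)}=P_lV_\alpha\Psi^{(k-1)} .$$

These terms do not depend on $\kappa$. Set $z_0=M^{-1/2}$ and $z_k=[Z^{(k)}]$. By (2.2) and (C.2),

$$|\Psi^{(k)}|_\kappa\le Mz_k,\qquad\|F^{(k)}\|_\kappa\le\varepsilon M^{3/2}z_{k-1},\qquad z_k\le C\Lambda\varepsilon M^{3/2}\sum_{i=0}^{k-1}z_iz_{k-1-i}.$$

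The last inequality is the Catalan recursion. Therefore

$$z_k\le M^{-1/2}(C\Lambda\varepsilon M)^k,\qquad\|F^{(k)}\|_\kappa\le(C\Lambda\varepsilon M)^k .\tag{C.3}$$

With $\kappa=1$ this proves convergence, also for complex $V$. It gives the bound on $Z$ and, by Cauchy's estimate, the last bound in (6.4). The bound on $\pi Z$ follows from $Z=\mathcal SA$, $\|A\|\le C\varepsilon$, and $\|\pi e^{-\tau b}Q_\pm\|\le C(1+\tau^{-1/2})e^{-\delta\tau}$.

Since $Z$ is analytic in $V$ and covariant under translations, it is smooth in $\alpha$. The equation for $Z$ then shows that its range lies in the domain of $n$.

**Remainder.** Put $D'=(1-\delta)D$ and let $1\le\kappa\le D'$. The function $e^{-\tau b}Q_\pm A^{(k)}(\alpha)$ is analytic for $|\operatorname{Im}\alpha_1|\le\kappa$. Its operator norm there is at most

$$e^{-\delta\tau+\kappa^2/2\tau}(C\Lambda\varepsilon M)^k .$$

This follows from (2.2), (2.4) and (C.3). In the terms $Z^{(i)}F^{(k-i)}$, we first combine $e^{-\tau b}$ with the semigroup in the representation of $Z^{(i)}$.

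The Fourier multiplier $f_1(\tau v_\pm)$ contains only wave numbers $p$ of one sign. They satisfy $|p|=D'-xD/\tau$, where $x\in[-2,-1]$ is the argument of $f_1$. We may therefore move $\alpha_1$ to one boundary of the strip, at the price of replacing the multiplier by

$$f_1(x)\,e^{-\kappa(D'-xD/\tau)} .$$

The $L^1$ norm of its convolution kernel is invariant under affine changes of variable. It is bounded by a constant times the $C^1$ norm in $x$, hence by $C(1+\kappa D/\tau)e^{-\kappa D'-\kappa D/\tau}$. Since $\kappa\le D$, Eq. (C.1) yields

$$\|r^{(k)}\|\le(C\Lambda\varepsilon M)^ke^{-\kappa D'}\int_0^\infty\frac{d\tau}\tau\Big(1+\frac{\kappa D}\tau\Big)e^{-\delta\tau-\kappa D/2\tau}.$$

The integral is at most $C\Lambda$, and $\Phi(D')\ge(1-\delta)^2\Phi(D)$. Summation with (2.6) gives $\|r\|\le e^{-(1-\theta)\Phi(D)}$, as required.
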